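\documentclass[pre,a4paper,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Steady state and cat eigenstates of a strongly kicked dissipative fluxonium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lindblad evolution of a kicked fluxonium is studied analytically.
We prove that at any nonzero dissipation it has a unique steady state,
approached exponentially at a rate bounded below uniformly in the kick
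strength $K$. This state is obtained explicitly for $K\to\infty$ at fixed
Planck constant and dissipation. It agrees with the noisy classical attractor
if and only if a quantum resonance, whose position is shifted by damping,
is avoided. Off resonance we find the limiting distribution of its eigenvalues
and its entropy. At moderate and at arbitrarily weak dissipation its leading
eigenstates are shown to be cat states. On the scale of the attractor they
occupy two points before a kick and two segments after it, although the
Ehrenfest time is much shorter than the dissipative time. Of order $K^2$
eigenvalues form pairs with splitting exponentially small in $K$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A fluxonium is a Josephson junction shunted by a large inductance
\cite{fluxonium}. Chepelianskii and Shepelyansky \cite{cs} proposed to apply
its Josephson coupling in short periodic pulses. With four pulses per
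oscillator period the dimensionless Hamiltonian is
\begin{equation}
\hat H=\frac{\hat p^2+\hat x^2}{2}-K\cos\hat x\sum_n\delta(t-n\pi/2),
\qquad [\hat x,\hat p]=i\hbar .
\label{ham}
\end{equation}
Our $K$ and $\hbar$ are the $K_{cl}$ and $\hbar_{eff}$ of \cite{cs}. The
constant $\hbar=\sqrt{8E_C/E_L}$ is fixed by the charging and inductive
energies and is about $6$ for the circuit of \cite{fluxonium}, while $K$ is set
by the pulses. It is therefore natural to reach large quantum numbers by
increasing $K$ at fixed $\hbar$.

Classically (\ref{ham}) generates the web map, which with friction can have a
strange attractor. The quantum characteristic function obeys an exact
recursion in Bessel functions, found for unitary evolution in \cite{berman} and
extended to various baths in \cite{carvalho,prado,liang}. There it served to
estimate the time at which quantum and classical evolutions separate, and to
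compute late-time Wigner functions numerically. Quantum resonances of the
closed system are analyzed in \cite{billam}.

Quantum strange attractors of kicked systems go back to \cite{dittrich}; see
\cite{review} for a recent survey of dissipative quantum chaos. Simulations of
quantum trajectories \cite{carlo} showed a change from collapse to explosion of
wave packets when
\begin{equation}
t_\gamma=1/\gamma>t_E\sim|\ln\hbar|/\Lambda ,
\label{ehr}
\end{equation}
where $\gamma$ is the dissipation rate, $t_E$ the Ehrenfest time and $\Lambda$
the Lyapunov exponent. The work closest to ours is \cite{cs}, where the density
matrix of (\ref{ham}) was studied numerically. It was found to converge to a
state resembling the classical attractor. At moderate dissipation its leading
eigenstates were localized cat states with nearly degenerate eigenvalues. Weak
dissipation was out of numerical reach, and the eigenstates were conjectured to
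delocalize there in accordance with (\ref{ehr}). Paired steady-state
eigenvalues have since been found numerically in the Kerr oscillator, where
they come from two stable fixed points \cite{kissing}.

The rigorous theory of quantum-classical correspondence for Lindblad equations
\cite{hrr,gz,li,hrr2,smith} treats general Hamiltonians as $\hbar\to0$. It
reaches times far beyond $t_E$, but its error bounds grow with time and do not
determine the steady state. We know of no earlier proof concerning the
eigenvalues or eigenstates of the steady state of a damped chaotic oscillator.

Here we obtain such proofs for (\ref{ham}). Convergence to a unique steady
state and a criterion for exponential localization are established for all
parameters. For $K\to\infty$ we compute the steady state in operator norm, with
an error small compared with its largest eigenvalue. This accuracy is what
gives access to individual eigenstates. With the usual estimate
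$\Lambda\approx\ln(K/2)$, this limit lies on the explosion side of (\ref{ehr})
for every $\gamma$. We show that the leading eigenstates nevertheless do not
spread over the attractor, however weak the fixed dissipation is.

Section~\ref{sec2} defines the model and develops the method of solution.
The results and their proofs are in Section~\ref{sec3}, and
Section~\ref{sec4} discusses their meaning and limits.

\section{Model description}
\label{sec2}

As in \cite{cs}, the density matrix obeys
\begin{equation}
\partial_t\rho=-\frac i\hbar[\hat H,\rho]
+\gamma\,(2\hat a\rho\hat a^\dagger-\hat a^\dagger\hat a\rho
-\rho\hat a^\dagger\hat a).
\end{equation}
We fix $\hbar>0$ and $\gamma>0$ and put
\begin{equation}
s=e^{-\pi\gamma/2},\quad \eta=s^2,\quad s'=\sqrt{1-\eta},\quad
\sigma^2=\frac{\hbar(1-\eta)}2,\quad \tau=\frac\sigma s,\quad
\omega=\frac{2\pi}{\hbar s}.
\end{equation}
Positive constants $C,c$ never depend on $K$ or on time. For operators,
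$\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm.

States are taken just before a kick, so that $\rho_{n+1}=\Phi\rho_n$. The map
$\Phi$ consists of the kick $U=\exp(iK\cos\hat x/\hbar)$, a rotation by
$\pi/2$, and the loss channel $\mathcal L$. This channel mixes the oscillator
with a vacuum mode on a beam splitter:
\begin{equation}
\mathcal L\rho=\int dy\,L_y\rho L_y^\dagger,\qquad
(L_y\xi)(x)=g_0(s'x-sy)\,\xi(sx+s'y),
\label{kraus}
\end{equation}
where $g_0^2$ is the centered normal density of variance $\hbar/2$.
It commutes with rotations.

Let $\chi(\bk)=\Tr\rho\,e^{i(a\hat x+b\hat p)}$ with $\bk=(a,b)$. Fourier
inversion bounds a trace-class operator and its Wigner function $W$ by
\begin{equation}
\|\rho\|\le\frac{\hbar}{2\pi}\int|\chi|\,d\bk,\qquad
\sup|W|\le\frac1{4\pi^2}\int|\chi|\,d\bk .
\label{inv}
\end{equation}
Put $S(b)=(2/\hbar)\sin(\hbar b/2)$. Since
$U^*(x-\hbar b/2)\,U(x+\hbar b/2)=e^{-iKS(b)\sin x}$, a kick acts as
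\begin{equation}
\chi(a,b)\to\sum_{m\in\ZZ}J_m\big(KS(b)\big)\,\chi(a-m,b).
\label{kick}
\end{equation}
With $A(a,b)=(-sb,sa)$ and $G(\bk)=e^{-\sigma^2|\bk|^2/2}$, a full period gives
the recursion of \cite{berman,carvalho},
\begin{equation}
\chi_{n+1}(\bk)=G(\bk)\sum_mJ_m\big(KS(sa)\big)\,\chi_n\big(A\bk-(m,0)\big).
\label{rec}
\end{equation}
Replacing $S(b)$ by $b$ gives the recursion for the classical map
\begin{equation}
\bar x=s(p-K\sin x)+\sigma N_1,\qquad \bar p=-sx+\sigma N_2 ,
\label{clmap}
\end{equation}
where $N_1,N_2$ are independent standard normal variables. This is the damped
web map with noise of vacuum strength.

Let $E=\langle x^2+p^2\rangle$. A kick increases $\sqrt E$ by at most $K$, so
$E_{n+1}\le\eta(\sqrt{E_n}+K)^2+2\sigma^2\le sE_n+K^2/(1-s)+\hbar$.
For $V=(\hat x^2+\hat p^2)/(1+K^2)$ this gives
\begin{equation}
\Tr V\Phi^n\rho\le s^n\Tr V\rho+v_0,\qquad
v_0=\frac{\hbar}{1-s}+\frac1{(1-s)^2}.
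\label{drift}
\end{equation}
Also $|\nabla\chi|\le\sqrt E$, by the Cauchy--Schwarz inequality. Both bounds
hold for (\ref{clmap}) as well. That map has a positive continuous transition
density, hence a unique stationary law, which we call the classical attractor.

We solve (\ref{rec}) by summing over paths in Fourier space. The idea is that
of the large-$K$ expansion of the diffusion rate of the standard map
\cite{rrw}; what is needed here is control of the whole sum in $L^1$.
A point $\bc\in\RR^2$ and integers $m=(m_0,m_1,\dots)$ define a path
\[
\bc_0=\bc,\qquad \bc_{j+1}=A\bc_j-(m_j,0).
\]
Call it {\it resonant} if the first coordinate of each $\bc_j$ equals
$l_j\omega$ with $l_j\in\ZZ$, and {\it terminating} if $\bc_j=0$ for all large
$j$. For $\bu=(u,v)$ let $u_j$ be the first coordinate of $A^j\bu$, and set
\begin{equation}
\psi_\bc(\bu)=\sum_{\substack{\text{resonant}\\ \text{terminating paths}}}\
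\prod_{j\ge0}G(\bc_j)\,J_{m_j}\big((-1)^{l_j}su_j\big).
\label{psi}
\end{equation}
This vanishes unless $\bc$ lies in the countable set
$\mathcal C=\omega\ZZ\times s^{-1}(\ZZ+\omega\ZZ)$. Define $\psi^{cl}_\bc$ in
the same way, keeping only paths with all $l_j=0$.

\begin{lemma}\label{paths}
Fix $M$. Let $K\to\infty$ and $n\to\infty$ in any manner, with arbitrary
initial states obeying $\Tr V\rho_0\le M$. Then
$\chi_n(\bc+\bu/K)\to\psi_\bc(\bu)$ for all $\bc,\bu$. Moreover
$\sum_\bc\int|\psi_\bc|\,d\bu<\infty$ and
\begin{equation}
K^2\int\Big|\chi_n(\bk)-\sum_\bc\psi_\bc\big(K(\bk-\bc)\big)\Big|\,d\bk\to0 .
\label{L1}
\end{equation}
The same holds for the map (\ref{clmap}) with $\psi^{cl}$.
\end{lemma}

\pf For $n>N$, iteration of (\ref{rec}) gives
\begin{equation}
\chi_n(\bk)=\sum_{m\in\ZZ^N}\chi_{n-N}(\bk_N)
\prod_{j<N}G(\bk_j)\,J_{m_j}\big(KS(sa_j)\big),
\label{iter}
\end{equation}
where $\bk_j=(a_j,b_j)$ is the path starting at $\bk$. The state $\rho_{n-N}$
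is an output of $\mathcal L$, so $|\chi_{n-N}|\le G$. From
$m_j=-a_{j+1}-sb_j$ we get $|m|^2\le2\sum_{j\le N}|\bk_j|^2$, and hence
\begin{equation}
|\chi_{n-N}(\bk_N)|\prod_{j<N}G(\bk_j)\le
e^{-\sigma^2|\bk|^2/4}\,e^{-\sigma^2|m|^2/8}.
\label{gauss}
\end{equation}

{\it Pointwise limit.} Put $\bk=\bc+\bu/K$ and fix $N$. The $j$th Bessel factor
in (\ref{iter}) tends to the one in (\ref{psi}) if the first coordinate of
$\bc_j$ is $l_j\omega$, and to zero if that coordinate is not in $\omega\ZZ$.
Let $w_N(m)$ be the limit of the product over $j<N$. If $\bc_N=0$, the gradient
bound gives $|\chi_{n-N}(\bk_N)-1|\le Cs^N|\bu|$. By (\ref{gauss}) limits may be
taken term by term, so
\begin{equation}
\limsup\Big|\chi_n(\bc+\bu/K)-\sum_{\bc_N=0}w_N\Big|
\le Cs^N|\bu|\sum_{\bc_N=0}|w_N|+\sum_{\bc_N\ne0}|w_N| .
\label{limsup}
\end{equation}
Extend each $m\in\ZZ^N$ by zeros; its path terminates exactly when $\bc_N=0$.
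The bound $|J_m(z)|\le|z/2|^{|m|}/|m|!$ gives
\[
|w_N(m)|\le\prod_j\frac{(s^{j+1}|\bu|/2)^{|m_j|}}{|m_j|!}.
\]
The right side does not depend on $N$, and its sum over all finitely supported
$m$ is at most $e^{s|\bu|/(1-s)}$. If the path of such an $m$ does not
terminate, it spirals into the origin, and some first coordinate lies in
$(-\omega,\omega)\setminus\{0\}$. Then $w_N(m)=0$ for large $N$. By dominated
convergence, as $N\to\infty$ the right side of (\ref{limsup}) tends to zero and
$\sum_{\bc_N=0}w_N\to\psi_\bc(\bu)$.

{\it Integrated limit.} Landau's inequality \cite{landau} states that
$|J_m(z)|\le0.786\,|z|^{-1/3}$ for all integers $m$ and real $z$. Since
$|S(sa)|\ge(2s/\pi)\dist(a,\omega\ZZ)$, we have
\[
|J_m(KS(sa))|\le C\,e_K(a),\qquad
e_K(a)=\min\{1,[K\dist(a,\omega\ZZ)]^{-1/3}\}.
\]
Let $\alpha(a)$ be affine with a fixed nonzero slope. Summing over periods,
\[
\int e^{-\sigma^2a^2/8}\,e_K(\alpha(a))^4\,da\le C/K
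\]
uniformly in $\alpha(0)$. The region $\dist(\alpha(a),\omega\ZZ)>R/K$
contributes at most $CR^{-1/3}/K$.

Now take $N=8$. We have $a_0=a$, $a_1=-sb-m_0$ and
$a_{j+2}=-\eta a_j-m_{j+1}$. Thus $a_0,a_2,a_4,a_6$ are affine in $a$ alone and
$a_1,a_3,a_5,a_7$ are affine in $b$ alone, with slopes independent of $m$.
H\"older's inequality for four factors, applied in each variable, together with
(\ref{gauss}) gives
\begin{equation}
K^2\int|\chi_n|\,d\bk\le C\qquad(n\ge9).
\label{apriori}
\end{equation}
In this estimate the terms with $|m|>R$ and the region $|\bk|>R$ contribute at
most $Ce^{-cR^2}$. The regions where $a_0$ or $a_1$ is farther than $R/K$ from
$\omega\ZZ$ contribute at most $CR^{-1/12}$. What remains lies in finitely many
discs of radius $CR/K$, centered at points of $\mathcal C$ that do not depend
on $K$.

Discs with distinct centers are disjoint for large $K$. Fatou's lemma and
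(\ref{apriori}) therefore give $\sum_\bc\int|\psi_\bc|\le C$. So finitely many
discs of radius $O(1/K)$ carry all but an arbitrarily small part of both terms
in (\ref{L1}). On these discs bounded convergence applies, which proves
(\ref{L1}).

For (\ref{clmap}) replace $\omega\ZZ$ by $\{0\}$ in the first part. The second
part is unchanged, since $|a|\ge\dist(a,\omega\ZZ)$. \epf

\section{Results}
\label{sec3}

We begin with relaxation. The attractor covers of order $K^2/\hbar$ quantum
states, yet the time needed to reach it stays bounded as $K$ grows.

\begin{theorem}\label{mix}
For every $K\ge0$ there is a unique steady state $\rho_*$. It attracts every
state, and $\Tr V\rho_*\le v_0$. There are $C$ and $r<1$, depending only on
$\gamma$ and $\hbar$, such that
\begin{equation}
\|\Phi^n\rho-\rho_*\|_1\le Cr^n(1+\Tr V\rho).
\label{rate}
\end{equation}
\end{theorem}

\pf Let $M=4v_0/(1-s)$. We first find $n_0$ and $\delta>0$ such that, for all
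$K$ and all states with $\Tr V(\rho+\rho')\le M$,
\begin{equation}
\|\Phi^{n_0}(\rho-\rho')\|_1\le2-2\delta .
\label{overlap}
\end{equation}
Let $\Pi$ be the spectral projector on $V\le L$. For $K,L\ge1$ its rank is at
most $CLK^2$, and any state obeys
$\|\rho-\Pi\rho\Pi\|_1\le2(\Tr V\rho/L)^{1/2}$. Hence
\[
\|\Phi^n(\rho-\rho')\|_1\le CLK^2\|\Phi^n(\rho-\rho')\|+CL^{-1/2}.
\]
Take $L$ large. By (\ref{inv}) and (\ref{L1}) there are $K_0,n_0$ such that
this is at most $1$ for $K\ge K_0$ and $n=n_0$.

For $K\le K_0$ the states entering $\mathcal L$ in the first period have
bounded energy, so they lie in a set compact in trace norm. It then suffices to
show that two outputs $\mathcal L\varrho$, $\mathcal L\varrho'$ never have
orthogonal supports. Suppose they do, and take eigenvectors $\xi,\xi'$ of
$\varrho,\varrho'$ with nonzero eigenvalues. Send $|\xi\rangle\langle\xi'|$
through the beam splitter and trace out the oscillator. By orthogonality the
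result is zero. But its characteristic function is
$e^{-\hbar\eta|\bk|^2/4}\langle\xi'|e^{is'(a\hat x+b\hat p)}|\xi\rangle$,
which does not vanish identically. This proves (\ref{overlap}).

We now adapt the proof of Harris' theorem given in \cite{hm}. For traceless
Hermitian $Y$ and $\beta>0$ let
\[
\mathcal N(Y)=\inf\{\Tr(1+\beta V)(Y_1+Y_2):\ Y=Y_1-Y_2,\ Y_1,Y_2\ge0\}
\ \ge\ \|Y\|_1 .
\]
We claim that $\Phi^{n_0}$ contracts $\mathcal N$ by a factor $r_0<1$ for a
suitable $\beta$. By homogeneity it suffices to show
$\mathcal N(Y)\le r_0(2+\beta v)$ for $Y=\Phi^{n_0}(\rho-\rho')$, where
$\rho,\rho'$ are states and $v=\Tr V(\rho+\rho')$. If $v\ge M$, this follows for
any $\beta$ from (\ref{drift}), which gives
$\mathcal N(Y)\le2+\beta(1+s)v/2$.

Let $v<M$. Unlike in the classical case, the positive part of $Y$ need not be
dominated by $\Phi^{n_0}\rho$, so we truncate. The positive and negative parts
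of $\Pi Y\Pi$ have total trace at most $2-2\delta$ and total $V$-moment at most
$2L$. With $\Pi'=1-\Pi$, $0<\epsilon<1$ and $D=\epsilon\Pi+\Pi'/\epsilon$, write
\[
\varrho-\Pi\varrho\Pi=D\varrho D-
\big[\epsilon^2\Pi\varrho\Pi+(\epsilon^{-2}-1)\Pi'\varrho\Pi'\big]
\]
for $\varrho=\Phi^{n_0}\rho$ and $\varrho=\Phi^{n_0}\rho'$. Put $M'=M+2v_0$. The
four positive operators so obtained have total trace at most
$4\epsilon^2+2M'/(\epsilon^2L)$ and total $V$-moment at most $2M'/\epsilon^2$.
Choose $\epsilon$ and then $L$ to make that trace at most $\delta$. For small
$\beta$ we get $\mathcal N(Y)\le2-\delta/2$, and the claim follows. None of the
choices depends on $K$.

Thus $\|\Phi^n(\rho-\rho')\|_1\le Cr^n[1+\Tr V(\rho+\rho')]$. Taking
$\rho'=\Phi\rho$ shows that $\Phi^n\rho$ converges, for $\rho$ of finite energy,
to a fixed point $\rho_*$. Lower semicontinuity and (\ref{drift}) give
$\Tr V\rho_*\le v_0$, and $\rho'=\rho_*$ gives (\ref{rate}). States of finite
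energy are dense, so all states converge to $\rho_*$. \epf

By uniqueness $\rho_*$ commutes with parity. We choose its eigenstates even or
odd, and order its eigenvalues as $\lambda_0\ge\lambda_1\ge\cdots$. Just after a
kick the eigenvalues are the same and each eigenstate $\xi$ becomes $U\xi$.

Theorem~\ref{mix} also proves the decay of the negativity $G_N$ between the
oscillator and an idle qubit, seen in \cite{cs}. By polarization, each of the
four qubit blocks of their joint state is a combination of four positive
operators dominated by $\rho$. Each block thus converges as in (\ref{rate}) to
its trace times $\rho_*$. The limit is a product state, so
$G_N\le Cr^n(1+\Tr V\rho)$.

We next compare $\rho_*$ with the classical attractor. Let $f$ be the density
of $Z=\sum_{j\ge0}\eta^j\sin\theta_j$, with independent uniform phases
$\theta_j$:
\begin{equation}
f(z)=\frac1\pi\int_0^\infty\phi(t)\cos(tz)\,dt,\qquad
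\phi(t)=\prod_{j\ge0}J_0(\eta^jt).
\end{equation}
It is even and compactly supported. It is smooth because $\phi$ decays faster
than any power. With $\zeta$ a centered normal variable of variance $\tau^2$,
define
\begin{equation}
F(X,P,\theta)=s^{-5}f\Big(\frac P{s^2}\Big)\;
\Ex\,f\Big(\frac{X-s\sin(\theta+\zeta)}{s^3}\Big).
\label{F}
\end{equation}
This is a probability density for $d\nu=dX\,dP\,d\theta/2\pi$. We call the
parameters {\it nonresonant} if
\begin{equation}
\eta\omega=2\pi e^{-\pi\gamma/2}/\hbar\quad\text{is irrational}.
\label{nonres}
\end{equation}
For each $\gamma$ this excludes only countably many $\hbar$. It holds whenever
$\gamma$ and $\hbar$ are rational, since $\pi$ and $e^\pi$ are algebraically
independent \cite{nesterenko}. Let $W_*$ and $Q_*$ be the Wigner and Husimi
functions of $\rho_*$. Let $Q_{cl}$ be the stationary density of (\ref{clmap}),
smoothed with the Gaussian that turns $W_*$ into $Q_*$.

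\begin{theorem}\label{steady}
For nonresonant parameters and $K\to\infty$,
\begin{equation}
\sup_{x,p}\Big|K^2W_*(x,p)-F\Big(\frac xK,\frac pK,\frac ps\Big)\Big|\to0,
\qquad \int|Q_*-Q_{cl}|\,dx\,dp\to0 .
\label{corr}
\end{equation}
For resonant parameters
$\liminf_{K\to\infty}\int|Q_*-Q_{cl}|\,dx\,dp>0$.
\end{theorem}

\pf Lemma~\ref{paths} applies to both stationary states. Suppose a resonant
terminating path has some $l_j\neq0$, and take the last such $j$. Then
$0=l_{j+2}\omega=-\eta l_j\omega-m_{j+1}$, so $\eta\omega$ is rational. Under
(\ref{nonres}) we therefore have $\psi=\psi^{cl}$.

A path with all $l_j=0$ starts at $(0,-m_0/s)$ and has $m_j=0$ for $j\ge1$. The
only nonzero classical profiles are thus
\begin{equation}
\psi^{cl}_{(0,-m/s)}(u,v)=e^{-\tau^2m^2/2}J_m(su)\,\phi(s^3u)\,\phi(s^2v),
\qquad m\in\ZZ .
\label{psicl}
\end{equation}
Since
$\sum_me^{-\tau^2m^2/2}J_m(su)e^{im\theta}=\Ex\,e^{isu\sin(\theta+\zeta)}$,
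Fourier inversion of (\ref{L1}) gives the first limit in (\ref{corr}). The
classical density has the same limit, so $\sup|Q_*-Q_{cl}|=o(K^{-2})$. Both are
probability densities with second moments $O(K^2)$, and the second limit
follows.

Now let $\eta l\omega=l'$ with positive integers $l,l'$, and suppose that
$\psi_\bc=\psi_\bc^{cl}$ for all $\bc$. Take $\bc=(l\omega,0)$, so that
$A\bc=(0,l'/s)$. Splitting off the first factor of (\ref{psi}) gives
\[
0=\psi_\bc(\bu)=G(\bc)\,J_0(su)\,\psi^{cl}_{(0,l'/s)}(A\bu)
\quad\text{for all }\bu,
\]
contrary to (\ref{psicl}). So $\psi_\bc(\bu)\ne\psi^{cl}_\bc(\bu)$ for some
$\bc,\bu$. It remains to put $\bk=\bc+\bu/K$ in
$\int|Q_*-Q_{cl}|\ge e^{-\hbar|\bk|^2/4}|\chi_*(\bk)-\chi_{cl}(\bk)|$. \epf

The function $F$ also determines the spectrum. Write $F_{\max}=\max F$ and
$t_i=K^2\lambda_i/(2\pi\hbar)$. The {\it scaled Husimi measure} of a state is
its Husimi distribution in the variables $X=x/K$, $P=p/K$.

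\begin{theorem}\label{spec}
For nonresonant parameters and $K\to\infty$ we have $t_0\to F_{\max}$, and
\begin{equation}
\sum_i\lambda_i\,h(t_i)\to\int F\,h(F)\,d\nu
\label{szego}
\end{equation}
for every continuous $h$ on $[0,\infty)$. The entropy is
\begin{equation}
S_E=-\sum_i\lambda_i\ln\lambda_i
=\ln\frac{K^2}{2\pi\hbar}-\int F\ln F\,d\nu+o(1).
\label{entropy}
\end{equation}
The scaled Husimi measures of any eigenstates with $t_i\to t>0$ concentrate on
the projection of $\{F=t\}$ to the $(X,P)$ plane.
\end{theorem}

\pf We use standard semiclassical arguments \cite{zworski}, with $1/K$ as the
small parameter. For a finite complex measure $\mu$ on $\RR^2\times\ZZ$ put
\[
g=\int e^{i(uX+vP+m\theta)}d\mu,\qquad
\Op(g)=\int e^{i(u\hat x/K+v\hat p/K+m\hat p/s)}d\mu .
\]
This class of symbols contains the smooth functions of some or all of
$X,P,\theta$ that are constant outside a compact set. Real symbols give
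Hermitian operators. The phase produced by multiplying two of the exponentials
is $O(1/K)$, so dominated convergence gives
\begin{equation}
\|\Op(g)\Op(g')-\Op(gg')\|\to0 .
\label{prod}
\end{equation}
For $T=K^2\rho_*/(2\pi\hbar)$, Lemma~\ref{paths} with (\ref{inv}) and
(\ref{psicl}) gives
\begin{equation}
\|T-\Op(F)\|\to0,\qquad \Tr\rho_*\Op(g)\to\int gF\,d\nu .
\label{norm}
\end{equation}
Hence $\|T\|$ is bounded and $\Tr\rho_*T^j\to\int F^{j+1}d\nu$. Polynomial
approximation yields (\ref{szego}), and with it $\liminf t_0\ge F_{\max}$.

Let $\xi$ be normalized eigenstates with $t_i\to t>0$. Let $g$ be smooth,
constant outside a compact set, and zero near $\{F=t\}$. Then $g/(F-t)$ is a
symbol, and
\begin{equation}
\Op(g)\xi=\Op\big(g/(F-t)\big)(T-t)\xi+o(1)\to0 .
\label{conc}
\end{equation}
For $t>F_{\max}$ we could take $g=1$, which is absurd. So $t_0\to F_{\max}$. If
$g$ does not depend on $\theta$, its integral against the scaled Husimi measure
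is $\langle\xi|\Op(g)|\xi\rangle+o(1)$. This proves the last assertion.

Finally $S_E=\ln(K^2/2\pi\hbar)-\sum_i\lambda_i\ln t_i$. Since the $\lambda_i$
decrease, $\sum_ii\lambda_i\le\Tr\rho_*\hat a^\dagger\hat a\le CK^2$. By
H\"older's inequality,
\[
\sum_i\lambda_i^{3/4}\le\Big[\sum_i\lambda_i(1+i/K^2)\Big]^{3/4}
\Big[\sum_i(1+i/K^2)^{-3}\Big]^{1/4}\le CK^{1/2}.
\]
So $\sum_i\lambda_it_i^{-1/4}\le C$, and (\ref{szego}) extends to $h=\ln$ by
uniform integrability. \epf

By (\ref{szego}), for each $\delta>0$ at least $cK^2$ eigenvalues exceed
$(1-\delta)\lambda_0$ when $K$ is large. Thus $t_i\to F_{\max}$ whenever
$i=o(K^2)$. We call these the {\it leading} eigenstates. To locate them we need
the maxima of $F$.

\begin{lemma}\label{maxima}
Suppose that
\begin{equation}
0<\gamma\le0.05,\qquad \hbar\gamma\le0.01 .
\label{range}
\end{equation}
Then $F$ attains its maximum at exactly two points,
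$(X,P,\theta)=\pm(X_*,0,\pi/2)$, and $|X_*/s-1|\le3\tau^2$.
\end{lemma}

\pf Condition (\ref{range}) gives $\eta\ge0.854$ and
$\tau^2=\hbar(e^{\pi\gamma}-1)/2\le0.02$. Let $j_0=2.4048\ldots$ be the first
zero of $J_0$. Then $\eta j_0>2$, $\eta^2j_0>1.7$, $\eta^{-3}<1.606$ and
$j_0^2/\eta^2<8$. We use the tabulated bounds $J_0(2)<0.224$ and $|J_0|<0.403$
on $[1.7,\infty)$. On $[0,j_0]$ both $J_0$ and $\phi$ are nonnegative and
decreasing.

{\it Shape of $f$.} Let $w\ge0$ satisfy $w(t/\eta)\le\eta^{-2}w(t)$, and let
$M_k$ be the integral of $|\phi|w$ over $I_k=[j_0\eta^{1-k},j_0\eta^{-k}]$. From
$\phi(t)=J_0(t)\phi(\eta t)$ we get $M_k\le\eta^{-3}M_{k-1}\sup_{I_k}|J_0|$.
So $M_k\le0.65M_{k-1}$ for $k\ge-1$, and $M_0\le0.36M_{-1}$. Therefore
$\sum_{k\ge1}M_k\le2M_0$ and $M_0+M_{-1}+M_{-2}\ge8M_0$, which gives
\begin{equation}
\int_{j_0}^\infty|\phi|\,w\,dt\le\frac14\int_0^{j_0}\phi\,w\,dt .
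\label{tail}
\end{equation}
Define $\Gamma(y)=\pi\eta^2[f(0)-f(y/\eta)]\big/\int_0^{j_0}t^2\phi\,dt$.
We claim that for all real $y$
\begin{equation}
|\Gamma''(y)|\le\tfrac54,\qquad \Gamma''(y)\ge\tfrac34-4y^2,\qquad
\Gamma(y)\ge\tfrac18\min(y^2,\tfrac12).
\label{Gamma}
\end{equation}
The first two bounds follow from (\ref{tail}) with $w=t^2$ and from
$\cos z\ge1-z^2/2$. For the third put $z=y/\eta$ and $w=\min(t^2z^2/2,2)$, so
that $0\le1-\cos tz\le w$. For every $R>0$,
\[
\int_0^R(1-\cos tz)\,dt\ge\frac12\int_0^Rw\,dt,
\]
because $q-\sin q\ge q^3/12$ for $0\le q\le2$ and $q-\sin q\ge q-4/3$ for
$q\ge2$. On $[0,j_0]$ the function $\phi$ is a positive mixture of indicators
of intervals $[0,R]$. With (\ref{tail}) we obtain
$\int_0^\infty\phi\,(1-\cos tz)\,dt\ge\frac14\int_0^{j_0}\phi\,w\,dt$. On this
interval $w\ge t^2\min(y^2,\frac12)/(2\eta^2)$, and the claim follows.
In particular $f$ is maximal only at $0$, so $P=0$ at every maximum of $F$.

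{\it The remaining variables.} We must minimize
$\Ex\,\Gamma(\sin(\theta+\zeta)-X/s)$. By the symmetry
$(X,\theta)\to(-X,-\theta)$ assume $\sin\theta\ge0$. Put
$d=\cos\zeta-e^{-\tau^2/2}$ and $\mu=e^{-\tau^2/2}\sin\theta-X/s$. Then
\[
\Ex d=0,\qquad \Ex d^2=\tfrac12(1-e^{-\tau^2})^2\le\tfrac12\tau^4,\qquad
d^2\le\tfrac14(\zeta^4+\tau^4).
\]
The function to be minimized is
\[
\mathcal U(\mu,\theta)=\Ex\,\Gamma(y_e+y_o),\qquad
y_e=\mu+d\sin\theta,\qquad y_o=\cos\theta\sin\zeta ,
\]
where $y_e$ is even and $y_o$ is odd in $\zeta$. At a minimum
$\mathcal U\le\mathcal U(0,\pi/2)\le5\tau^4/16$. The third bound in
(\ref{Gamma}) and the triangle inequality in $L^2$ then give
\begin{equation}
\min(|\mu|,2^{-1/2})\le1.6\,\tau^2+[\mathrm{Var}\sin(\theta+\zeta)]^{1/2}.
\label{mu}
\end{equation}
The variance is at most $\tau^2$, so $|\mu|\le0.18$.

Average over $\zeta\to-\zeta$ and use Taylor's formula with the second bound in
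(\ref{Gamma}). As $\Ex\sin^2\zeta\ge\tau^2(1-\tau^2)$, we find
\begin{align*}
\mathcal U(\mu,\theta)-\Ex\,\Gamma(y_e)
&\ge\tfrac12\,\Ex\big[y_o^2(\tfrac34-4y_e^2-\tfrac23y_o^2)\big]\\
&\ge\tfrac12\tau^2\cos^2\theta\,
\big[\tfrac34(1-\tau^2)-8\mu^2-32\tau^4-2\tau^2\big]
\ \ge\ 0.2\,\tau^2\cos^2\theta .
\end{align*}
For $q\ge0$ we also have
$\partial_q\Ex\,\Gamma(\mu+qd)=\Ex[(\Gamma'(\mu+qd)-\Gamma'(\mu))d]
\le\frac58q\tau^4$. Integration from $\sin\theta$ to $1$ gives
\[
\mathcal U(\mu,\pi/2)-\Ex\,\Gamma(y_e)\le\tfrac5{16}\tau^4\cos^2\theta .
\]
The two inequalities force $\cos\theta=0$ at a minimum. There
$\partial_\mu^2\mathcal U\ge\frac34-4\mu^2-2\tau^4>0$ for $|\mu|\le0.18$, so the
minimizing $\mu$ is unique. At $\theta=\pi/2$ the variance in (\ref{mu}) is at
most $\tau^4/2$, so $|\mu|\le2.4\tau^2$. Finally $X_*/s=e^{-\tau^2/2}-\mu$.
\epf

The range (\ref{range}) contains the values $\gamma=0.05$, $\hbar=0.16$ used
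for the eigenstates in \cite{cs}. For every $\hbar$ it contains all
sufficiently small $\gamma>0$.

\begin{theorem}\label{cat}
Assume (\ref{nonres}) and (\ref{range}), and let $\xi$ be any leading
eigenstates of definite parity. As $K\to\infty$ their scaled Husimi measures
converge weakly to
\begin{align}
&\tfrac12[\delta(X-X_*)+\delta(X+X_*)]\;\delta(P)
&&\text{just before a kick},\label{before}\\
&\tfrac12[\delta(X-X_*)+\delta(X+X_*)]\;
\frac{\mathbf 1_{|P|<1}}{\pi\sqrt{1-P^2}}
&&\text{just after a kick}.\label{after}
\end{align}
\end{theorem}

\pf Theorem~\ref{spec}, Lemma~\ref{maxima} and parity give (\ref{before}). In
terms of the characteristic function of $\xi$ it reads
$\chi_\xi(u/K,v/K)\to\cos uX_*$.

Fix an integer $m\ne0$ and let $D=e^{i[(u/K-m)\hat x+v\hat p/K]}$. Then
$D^\dagger\Op(g)D=\Op(g_m)+o(1)$, where
$g_m(X,P,\theta)=g(X,P,\theta-m\hbar/s)$. By (\ref{nonres}) this shift is not a
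multiple of $2\pi$, and the two maxima of $F$ have different $X$. So there is a
real smooth $g$ of compact support, equal to $1$ near both maxima, with
$g\,g_m=0$. By (\ref{conc}), $\xi=\Op(g)\xi+o(1)$. Hence, by (\ref{prod}),
\[
\chi_\xi(u/K-m,v/K)=\langle\xi|D\Op(g_m)\Op(g)|\xi\rangle+o(1)\to0 .
\]
Put $(a,b)=(u/K,v/K)$ in (\ref{kick}). The Bessel arguments are bounded by
$|v|$, so the limit can be taken term by term. It equals $J_0(v)\cos uX_*$,
the Fourier transform of (\ref{after}). \epf

We turn to the tails of the eigenstates and the splitting of the cat pairs.
The following criterion holds without any limit. Its length scale is
$\ell=\sqrt{\hbar/[2(1-\eta)]}$, which does not depend on $K$. Denote the
eigenvalues in the even and odd sectors by
$\lambda^\pm_1\ge\lambda^\pm_2\ge\cdots$.

\begin{theorem}\label{agmon}
Let $K\ge0$ and $\gamma,\hbar>0$ be arbitrary. Let $\hat z$ be $\hat x$ or
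$\hat p$, and let $\Pi_B$ be its spectral projector on a Borel set $B\ne\RR$.
Suppose that $\|\Pi_B\rho_*\Pi_B\|\le\lambda-\delta\lambda_0$ with
$0<\delta\le1$, and put $\kappa=\eta\delta/(8\ell)$. Then every normalized
eigenstate with eigenvalue at least $\lambda$ obeys
\begin{equation}
\big\|e^{\kappa\dist(\hat z,\,\RR\setminus B)}\xi\big\|\le4/\delta .
\label{decay}
\end{equation}
If also $B\supset[-2L,2L]$ and $\max(\lambda_j^+,\lambda_j^-)\ge\lambda$, then
\begin{equation}
|\lambda_j^+-\lambda_j^-|\le22\sqrt j\;\delta^{-1}\lambda_0\,e^{-\kappa L}.
\label{split}
\end{equation}
\end{theorem}

\pf We use exponential weights in the manner of Combes and Thomas \cite{ct}.
We have $\rho_*=\mathcal L\varrho$ with $\varrho$ unitarily equivalent to
$\rho_*$, so $\|\varrho\|=\lambda_0$. Since $\mathcal L$ commutes with
rotations, it suffices to treat $\hat z=\hat x$.

Let $h$ be real and bounded, with Lipschitz constant at most $\kappa$. Put
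$\Delta_y(x)=h(x)-h(sy/s')$. By (\ref{kraus}),
\[
\rho_h\equiv e^{h}\rho_*e^{-h}
=\int dy\,(e^{\Delta_y}L_y)\,\varrho\,(e^{-\Delta_y}L_y)^\dagger .
\]
For operator families $B_y,C_y$ the Cauchy--Schwarz inequality gives
\[
\Big\|\int B_y\varrho\,C_y^\dagger dy\Big\|\le\lambda_0
\Big\|\int B_yB_y^\dagger dy\Big\|^{1/2}
\Big\|\int C_yC_y^\dagger dy\Big\|^{1/2}.
\]
If $B_y=b(\hat x,y)L_y$, then $\int B_yB_y^\dagger dy$ is multiplication by
$\eta^{-1}\Ex|b(x,y)|^2$. In this average $sy/s'=x+\ell N$ with $N$ standard
normal, so $|\Delta_y|\le\kappa\ell|N|$. Since $\kappa\ell\le1/8$ and
$\Ex N^2e^{|N|/4}\le\frac{17}8e^{1/32}<\frac94$, the root mean square of
$e^{\pm\Delta_y}-1$ is at most $\epsilon=3\kappa\ell/2$. Therefore
\begin{equation}
\|\rho_h-\rho_*\|\le\lambda_0\,\epsilon(2+\epsilon)/\eta
\le4\kappa\ell\lambda_0/\eta=\delta\lambda_0/2 .
\label{conj}
\end{equation}

Take $h=\min\{\kappa\dist(x,\RR\setminus B),R\}$, which vanishes outside $B$.
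The vector $e^h\xi$ is an eigenvector of $\rho_h$ with eigenvalue at least
$\lambda$. Projecting its eigenvalue equation on $B$ gives
\[
\lambda\|\Pi_Be^h\xi\|\le(\lambda-\delta\lambda_0/2)\|\Pi_Be^h\xi\|
+\tfrac32\lambda_0 .
\]
Hence $\|e^h\xi\|\le3/\delta+1$, and $R\to\infty$ gives (\ref{decay}).

Let $\Pi_\pm$ project on $\pm x>0$. With $h=\kappa\max\{-L,\min(x,0)\}$,
inequality (\ref{conj}) gives
$\|\Pi_+\rho_*\Pi_{(-\infty,-L]}\|\le\frac32\lambda_0e^{-\kappa L}$. By
(\ref{decay}), $\|\Pi_{[-L,L]}\xi\|\le4\delta^{-1}e^{-\kappa L}$. Together,
$\|\Pi_+\rho_*\Pi_-\xi\|\le5.5\,\delta^{-1}\lambda_0e^{-\kappa L}$.

The unitary $\Sigma=\Pi_+-\Pi_-$ exchanges the parity sectors, and
$\rho_*-\Sigma\rho_*\Sigma=2(\Pi_+\rho_*\Pi_-+\Pi_-\rho_*\Pi_+)$. Suppose
$\lambda_j^+\ge\lambda_j^-$; the other case is identical. For a unit vector
$\xi'$ in the span of the first $j$ even eigenstates we obtain
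\[
\langle\Sigma\xi'|\rho_*|\Sigma\xi'\rangle
\ge\lambda_j^+-22\sqrt j\,\delta^{-1}\lambda_0e^{-\kappa L}.
\]
The min-max principle in the odd sector gives (\ref{split}). \epf

For strong kicks the hypothesis of this criterion can be verified.

\begin{theorem}\label{pairs}
Assume (\ref{nonres}). Let $\hat z$ be $\hat x$ or $\hat p$, and let
$\mathcal M$ be the projection of the set of maxima of $F$ on the corresponding
axis.

(a) For each $\epsilon>0$ there are $\delta,c>0$ such that, for large $K$, every
eigenstate with eigenvalue at least $(1-\delta)\lambda_0$ has probability at
most $e^{-cK}$ in the region $\dist(z/K,\mathcal M)\ge2\epsilon$.

(b) Suppose that (\ref{range}) holds or that $\gamma>(\ln2)/\pi$. Then there is
$c>0$ such that, for large $K$,
\begin{equation}
\lambda_j^\pm\ge\lambda_0/2,\qquad
|\lambda_j^+-\lambda_j^-|\le\lambda_0e^{-cK}\qquad(1\le j\le cK^2).
\end{equation}
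\end{theorem}

\pf Let $B=\{z:\dist(z/K,\mathcal M)\ge\epsilon\}$. Take a smooth function
$0\le g\le1$ of $z/K$, equal to $1$ on $B$ and to $0$ near $\mathcal M$. Choose
$t$ with $\max g^2F<t<F_{\max}$. By (\ref{prod}) and (\ref{norm}),
\[
t-\Op(g)\,T\Op(g)=\Op\big(\sqrt{t-g^2F}\,\big)^2+o(1).
\]
So $\|\Pi_BT\Pi_B\|\le t+o(1)$, while $t_0\to F_{\max}$. Theorem~\ref{agmon}
thus applies with $\lambda=(1-\delta)\lambda_0$ and a fixed $\delta<1/4$, and
(\ref{decay}) gives (a).

For (b) we need an axis with $0\notin\mathcal M$. Under (\ref{range}) take
$\hat z=\hat x$ and use Lemma~\ref{maxima}. If $\gamma>(\ln2)/\pi$, then
$\eta<1/2$ and $|\eta Z|\le\eta/(1-\eta)<1$. Near $z=0$ we then have
$f(z)=\pi^{-1}\Ex[1-(z-\eta Z)^2]^{-1/2}$, which is strictly convex. So $0$ is
not a maximum of $f$, and we take $\hat z=\hat p$. In both cases, for small
$\epsilon$, (\ref{split}) holds with $L$ proportional to $K$. At least $cK^2$
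eigenvalues exceed $(1-\delta)\lambda_0$, and at least half of them lie in one
sector. This proves (b). \epf

\section{Discussion}
\label{sec4}

The convergence to a steady state and the decay of negativity observed in
\cite{cs} hold for all parameters, with an exponential bound uniform in $K$.
For strong nonresonant kicks the steady state is given by (\ref{F}), which
fixes its largest eigenvalue, its eigenvalue distribution and its entropy. The
cat states and their pairing come from two maxima of the density of a single
attractor. No bistability is involved, in contrast with \cite{kissing}: the
splitting is exponentially small in $K$ while the relaxation time stays
bounded.

Two conclusions differ from the picture proposed in \cite{cs}. First, the
quantum attractor does not always reproduce the classical one. The two stay
distinct when $\hbar$ is a rational multiple of $2\pi e^{-\pi\gamma/2}$. By
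(\ref{F}) the state is modulated in $p$ with period $2\pi s$, so it has
coherences between positions separated by multiples of $\hbar/s$. A strong kick
dephases them unless the separation is a multiple of $2\pi$. The resonances of
the closed system \cite{billam} thus survive damping at shifted positions. The
principal one, $\hbar=2\pi s$, is close to the value of $\hbar$ for the circuit
of \cite{fluxonium} when damping is weak.

Second, condition (\ref{ehr}) does not imply that the leading eigenstates
spread over the attractor. The attractor has root mean square width
$K\sqrt{\eta/[2(1-\eta^2)]}\approx K/\sqrt{4\pi\gamma}$ in $x$. Before a kick
the leading eigenstates lie within $o(K)$ of the two points $(\pm KX_*,0)$.
Chaotic stretching is visible, since one kick draws each packet into a segment
of length $2K$. But it does not accumulate from period to period, and at weak
dissipation these segments are short compared with the attractor.

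These results have definite limits. Theorems~\ref{mix} and \ref{agmon} hold at
every $K$, but the others take $K\to\infty$ at fixed $\gamma$ and $\hbar$ and
give no threshold in $K$. They are therefore not quantitative predictions for
the value $K=6.4$ of \cite{cs}. They also do not decide the delocalization
conjecture in the other order of limits, $\gamma\to0$ at fixed $K$. Localization
is proved on the scale of the attractor, not of a Planck cell, and eigenstates
in the bulk of the spectrum may extend along the level sets of $F$. Finally,
only the first folding of the classical attractor survives in (\ref{F}). Its
finer fractal structure belongs to the limit $\hbar\to0$ at fixed $K$, which is
not treated here.

\end{document}
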